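\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\loc}{loc}
\numberwithin{equation}{section}

\begin{document}

\title[The dichotomy for supercaloric functions]{A short proof of the dichotomy for $p$-supercaloric functions in the fast diffusion case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giri, Kinnunen and Moring showed that, for $\frac{2n}{n+1}<p<2$, a $p$-supercaloric function either shares the local integrability of the Barenblatt solution or is as singular as the infinite point source solution.
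We give a short proof that dispenses with Harnack inequalities, Moser iteration and the obstacle problem.
One energy estimate yields the integrability of the function and its gradient, including weak type bounds at the endpoint exponents.
The same estimate, combined with reflection and scaling, produces the singularity in the other alternative.
\end{abstract}

\maketitle

\section{Introduction}

We consider the parabolic $p$-Laplace equation
\begin{equation}\label{e.main}
\partial_tu-\div\left(|\nabla u|^{p-2}\nabla u\right)=0
\end{equation}
in the supercritical fast diffusion range $\frac{2n}{n+1}<p<2$.
Its $p$-supercaloric functions are the lower semicontinuous functions, finite on a dense set, that obey the comparison principle with solutions.
No integrability is built into this notion, and the question is how singular such a function can be.
For $p>2$, Kuusi, Lindqvist and Parviainen \cite{KLP} found that there are exactly two types of behaviour.
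The corresponding dichotomy in our range is due to Giri, Kinnunen and Moring \cite{GKM}.

Two explicit functions describe the alternatives. Let $\lambda=n(p-2)+p>0$ and $c>0$.
The Barenblatt solution \cite{B} is
\begin{equation}\label{e.barenblatt}
\B_c(x,t)=(\lambda t)^{-\frac n\lambda}\left(c+\tfrac{2-p}{p}\left((\lambda t)^{-\frac1\lambda}|x|\right)^{\frac p{p-1}}\right)^{-\frac{p-1}{2-p}},\qquad t>0.
\end{equation}
As $c\searrow0$, it increases to the infinite point source solution (compare Chasseigne and V\'azquez \cite{CV})
\begin{equation}\label{e.source}
U(x,t)=\left(\frac{c_*t}{|x|^p}\right)^{\frac1{2-p}},\qquad t>0,\qquad c_*=\lambda\left(\tfrac p{2-p}\right)^{p-1}.
\end{equation}
These functions determine the exponents
\[
q_*=\tfrac np(2-p),\qquad q_0=p-1+\tfrac pn,\qquad q_1=p-1+\tfrac1{n+1}.
\]
In the supercritical range we have $q_*<1<q_0$.
The main result of \cite{GKM} states that a $p$-supercaloric function $u$ in $\Omega_T=\Omega\times(0,T)$ falls into exactly one of two classes.
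In the Barenblatt class, the integrals of $u$ over time slices are locally bounded, $u\in L^q_{\loc}$ for $0<q<q_0$, and $\nabla u\in L^q_{\loc}$ for $0<q<q_1$.
In the complementary class, $u\notin L^{q_*}_{\loc}$, and from some time on $u$ blows up at a fixed point $x_0$ at least as fast as $|x-x_0|^{-p/(2-p)}$.
We prove this, with all the equivalent descriptions of the two classes, as Theorem \ref{t.main}.

The proof in \cite{GKM} has three parts.
First, bounded $p$-supercaloric functions are shown to be weak supersolutions, by means of the obstacle problem and a convergence theorem, following Kinnunen and Lindqvist \cite{KL06} and Korte et al.\ \cite{KKP}.
Next, a Moser iteration raises the integrability.
Finally, the singularity is obtained from an $L^1$ Harnack inequality \cite{DGV} and an intrinsic weak Harnack inequality \cite{GLL}.
Moring and Scheven \cite{MS} use the same scheme for the porous medium equation.

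None of these tools is needed here.
We take for granted the solvability of the Dirichlet problem in a box, the comparison principle and chain rule for continuous solutions, and the Gagliardo--Nirenberg inequality.
The argument asks only whether the mass of $u$ on time slices is locally bounded.
If it is, one test function gives the integrability estimates at once, even in weak type form at $q_0$ and $q_1$.
If it is not, then at every small scale we can place under $u$ a solution that starts from a concentrated unit mass.
The estimates just obtained show that this mass neither escapes immediately nor stays concentrated.
Hence the solution is at least $\frac14$ at some point away from the source.
Reflection and scaling carry this value back to the source, which gives the singularity.

Several ingredients have a history.
Proving positivity through a problem with zero lateral values, Aleksandrov reflection and the time monotonicity of B\'enilan and Crandall \cite{BC} is the method of Bonforte and V\'azquez \cite{BV}.
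Bonforte, Iagar and V\'azquez \cite{BIV} applied it to \eqref{e.main} and obtained, for continuous solutions, a lower bound of the form given in Lemma \ref{l.lower}.
They rely on estimates for the extinction time, whereas we reuse the integrability estimate from the first alternative.
Testing with a negative power is classical, see \cite{KL05} for $p$-supercaloric functions.
Passing from the energies of truncations to weak type bounds is the argument of B\'enilan et al.\ \cite{BBGGPV} for elliptic equations with $L^1$ data.
Lemma \ref{l.approx} is a time-discrete substitute for the obstacle problem, whose solution Korte et al.\ \cite{KKS} also construct from repeated Dirichlet problems in boxes.
Since we use the symmetries of \eqref{e.main}, the proof does not extend to equations with measurable coefficients.

\section{Solutions and supercaloric functions}

Throughout, $1<p<2$, the set $\Omega\subset\R^n$ is open, and $D\subset\R^n$ is a product of bounded open intervals.
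A \emph{box} is a set $D\times(a,b)$, and its parabolic boundary is $(\overline D\times\{a\})\cup(\partial D\times[a,b])$.
We write $Q_r=(-r,r)^n$ and $Q_r(x_0)=x_0+Q_r$.

By a \emph{solution} in a box we mean a function $h\in L^p_{\loc}(a,b;W^{1,p}_{\loc}(D))$ that is continuous on the closed box and satisfies \eqref{e.main} in the sense of distributions.
For the following existence theorem, see Ivert \cite[Theorem 3.2]{I} or Bj\"orn et al.\ \cite[Theorem 2.3]{BBGP}.
For the comparison principle, see Kilpel\"ainen and Lindqvist \cite[Lemma 3.1]{KiLi}.

\begin{theo}\label{t.dirichlet}
Every continuous function on the parabolic boundary of a box is the boundary value of a solution in the box.
If two solutions satisfy $h\le\tilde h$ on the parabolic boundary, then $h\le\tilde h$ in the box.
\end{theo}

Let $h$ be a solution in $D\times(a,b)$, let $g$ be $C^1$ on an interval containing the range of $h$, and let $G'=g$.
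For $\zeta\in C^1_0(D)$ and $a<t'<t''<b$, we have the chain rule
\begin{equation}\label{e.chain}
\left[\int_DG(h)\zeta\d x\right]_{t'}^{t''}
+\int_{t'}^{t''}\!\!\int_D\left(g'(h)|\nabla h|^p\zeta+g(h)|\nabla h|^{p-2}\nabla h\cdot\nabla\zeta\right)\d x\d t=0.
\end{equation}
To see this, test the equation for the Steklov average $h_\eta$ (see \cite[Chapter II]{Di}) with $g(h_\eta)\zeta$ and let $\eta\to0$.
We also use the Gagliardo--Nirenberg inequality \cite{N} in the form
\begin{equation}\label{e.GN}
\int_D|w|^{p+\frac pn}\d x\le c(n,p)\left(\int_D|w|\d x\right)^{\frac pn}\int_D|\nabla w|^p\d x,
\qquad w\in W^{1,p}_0(D).
\end{equation}

\begin{defin}\label{d.supercaloric}
A function $u$ on an open subset of $\R^{n+1}$, with values in $(-\infty,\infty]$, is \emph{$p$-supercaloric} if it is lower semicontinuous, finite on a dense set, and has the following property.
Whenever $h$ is a solution in a box whose closure lies in the domain of $u$, and $h\le u$ on the parabolic boundary, then $h\le u$ in the box.
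\end{defin}

Such a function is locally bounded from below, and its truncations $u_k=\min\{u,k\}$ are again $p$-supercaloric.
Solutions are $p$-supercaloric by Theorem \ref{t.dirichlet}.
Both classes are preserved by adding constants, by translations, by reflections in the hyperplanes $\{x_i=\ell\}$, and by the scaling
\begin{equation}\label{e.scaling}
u(x,t)\longmapsto\left(\frac{r^p}{\theta}\right)^{\frac1{2-p}}u(rx,\theta t),\qquad r,\theta>0.
\end{equation}

To transfer energy estimates from solutions to $p$-supercaloric functions, we use solutions that are pushed upwards at finitely many times.
We call $w$ a \emph{piecewise solution} in $D\times(a,b)$ if there are times $a=t_0<\dots<t_N=b$ and solutions $h_i$ in $D\times(t_i,t_{i+1})$, $0\le i<N$, such that
\[
w=h_i\ \text{ in }D\times[t_i,t_{i+1}),\qquad\text{and}\qquad h_{i-1}(\cdot,t_i)\le h_i(\cdot,t_i)\ \text{ if }i\ge1.
\]

\begin{lem}\label{l.approx}
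Let $v\ge1$ be $p$-supercaloric in a neighbourhood of $\overline D\times[a,b]$.
Then $v$ is the pointwise limit in $D\times(a,b)$ of piecewise solutions $w_j$ with $1\le w_j\le v$.
\end{lem}

\begin{proof}
On the closed box, $v$ is the increasing limit of continuous functions $\psi\ge1$.
It suffices to find, for each such $\psi$ and each $\eps>0$, a piecewise solution $w\ge1$ with $\psi-2\eps\le w\le v$.

Divide $[a,b]$ into steps of equal length $\eta$.
Let $h_i$ be the solution in $D\times(t_i,b)$ with lateral values $\psi$ and initial values $\max\{\psi,h_{i-1}\}(\cdot,t_i)$, where $h_{-1}=\psi$.
These data are continuous.
By induction they lie between $\psi$ and $v$, so that $1\le h_i\le v$ in $D\times[t_i,b)$.
Thus the $h_i$ define a piecewise solution $w$ with $1\le w\le v$.

Let $p'=\frac p{p-1}$. By uniform continuity there is $A>0$ such that
\[
|\psi(x,t)-\psi(y,s)|\le\eps+A|x-y|^{p'}+A|t-s|
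\]
in the closed box. Put $A'=n(Ap')^{p-1}$ and fix $(y,s)\in D\times[t_i,t_{i+1})$. The function
\[
(x,t)\longmapsto\psi(y,s)-\eps-A\eta-A|x-y|^{p'}-A'(t-t_i)
\]
is a solution in $D\times(t_i,t_{i+1})$.
On the parabolic boundary it lies below $\psi$, and hence below $h_i$.
Comparison gives $w(y,s)\ge\psi(y,s)-\eps-(A+A')\eta$, and we choose $\eta\le\eps/(A+A')$.
\end{proof}

\section{The Barenblatt class}

In this section we show that a bound on the mass implies all the integrability enjoyed by the Barenblatt solution.

\begin{example}\label{x.barenblatt}
Let $\frac{2n}{n+1}<p<2$ and extend $\B_c$ by zero for $t\le0$.
The extension is $p$-supercaloric in $\R^{n+1}$.
Indeed, let $h\le\B_c$ on the parabolic boundary of a box.
If the box meets both $\{t<0\}$ and $\{t>0\}$, or starts at $t=0$, then $h\le0$ for $t\le0$, and so $h-\eps\le0$ up to a small positive time.
From that time on, Theorem \ref{t.dirichlet} applies to $h-\eps$ and $\B_c$.
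For the other boxes it applies directly.

The mass of $\B_c(\cdot,t)$ is finite and independent of $t>0$.
By self-similarity, the integrals of $\B_c^{q_0}$ and $|\nabla\B_c|^{q_1}$ over $\{|x|<t^{1/\lambda}\}$ are positive multiples of $1/t$.
Hence $\B_c\notin L^{q_0}_{\loc}$ and $\nabla\B_c\notin L^{q_1}_{\loc}$, and the exponents in Theorem \ref{t.integrability} below cannot be increased.
\end{example}

The point of the following Caccioppoli inequality is that the bound is linear in $k$.

\begin{lem}\label{l.energy}
Let $v$ be $p$-supercaloric in $D\times(a,b)$, with $1\le v\le k$ and $\int_Dv(x,t)\d x\le M$ for every $t\in(a,b)$.
Then $v\in L^p_{\loc}(a,b;W^{1,p}_{\loc}(D))$, and
\begin{equation}\label{e.energy}
\int_a^b\!\!\int_D|\nabla v|^p\zeta^p\d x\d t\le c(p)\,kM\left(1+(b-a)\|\nabla\zeta\|_\infty^p\right)
\end{equation}
for every $\zeta\in C_0^\infty(D)$ with $0\le\zeta\le1$.
\end{lem}

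\begin{proof}
By exhausting the box from inside, we may assume that the hypotheses hold in a slightly larger box. Let
\[
g(s)=s^{p-2}+1-\frac sk,\qquad G(s)=\int_1^sg(\sigma)\d\sigma.
\]
Since $(3-p)(p-1)\le1$, for $1\le s\le k$ we have
\[
0<g(s)\le2,\qquad 0\le G(s)\le2s,\qquad -g'(s)\ge\frac1k,\qquad
|g'(s)|^{1-p}\le\left((2-p)s^{p-3}\right)^{1-p}\le c(p)s.
\]
Let $w$ be a piecewise solution with $1\le w\le v$, and let $h=h_i$ be one of its pieces.
Apply \eqref{e.chain} with the cutoff function $\zeta^p$. By Young's inequality,
\[
g(h)|\nabla h|^{p-1}|\nabla(\zeta^p)|\le\tfrac12|g'(h)||\nabla h|^p\zeta^p+c(p)h|\nabla\zeta|^p.
\]
Absorbing the first term and letting $t'\searrow t_i$, $t''\nearrow t_{i+1}$, we obtain
\[
\frac1{2k}\int_{t_i}^{t_{i+1}}\!\!\int_D|\nabla h_i|^p\zeta^p\d x\d t
\le\left[\int_DG(h_i)\zeta^p\d x\right]_{t_i}^{t_{i+1}}+c(p)M(t_{i+1}-t_i)\|\nabla\zeta\|_\infty^p.
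\]
Now sum over $i$.
Since $G$ is nonnegative and increasing, and $w$ only jumps upwards, the brackets add up to at most $\int_DG(h_{N-1}(x,b))\d x\le2M$.
This proves \eqref{e.energy} for $w$.
The functions $w_j$ of Lemma \ref{l.approx} converge to $v$ in $L^p$, so the claims for $v$ follow by weak compactness and weak lower semicontinuity of the norm.
\end{proof}

Applied locally after adding a constant, the lemma shows that the truncations of every $p$-supercaloric function $u$ have Sobolev gradients.
As in \cite{GKM}, we define $\nabla u=\lim_{k\to\infty}\nabla u_k$.
Thus $\nabla u=\nabla u_k$ almost everywhere in $\{u<k\}$.

\begin{theo}\label{t.integrability}
Let $u\ge1$ be $p$-supercaloric in $D\times(a,b)$, with $\int_Du(x,t)\d x\le M$ for every $t\in(a,b)$.
Let $K\subset D$ be compact and $S=K\times(a,b)$. Then
\begin{equation}\label{e.weak}
|S\cap\{u\ge k\}|\le Ck^{-q_0}\qquad\text{and}\qquad|S\cap\{|\nabla u|\ge\mu\}|\le C\mu^{-q_1}
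\end{equation}
for all $k,\mu\ge1$, where $C=C(n,p,M,K,D,b-a)$.
Consequently, $\iint_Su^q\d x\d t$ for $0<q<q_0$ and $\iint_S|\nabla u|^q\d x\d t$ for $0<q<q_1$ are bounded in terms of $q$ and the same quantities.
\end{theo}

\begin{proof}
Choose $\zeta\in C_0^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$.
Lemma \ref{l.energy} and the inequality $u_k^p\le ku$ give
\[
\iint_S|\nabla u_k|^p\d x\d t+\int_a^b\!\!\int_D|\nabla(\zeta u_k)|^p\d x\d t\le Ck.
\]
Applying \eqref{e.GN} to $\zeta u_k$ on almost every time slice, we get
\[
k^{p+\frac pn}|S\cap\{u\ge k\}|\le\int_a^b\!\!\int_D(\zeta u_k)^{p+\frac pn}\d x\d t\le Ck,
\]
which is the first estimate. For the second,
\[
|S\cap\{|\nabla u|\ge\mu\}|\le|S\cap\{u\ge k\}|+\mu^{-p}\iint_S|\nabla u_k|^p\d x\d t\le Ck^{-q_0}+Ck\mu^{-p}.
\]
With $k=\mu^{n/(n+1)}$, both terms equal $C\mu^{-q_1}$.
The last assertion follows by integrating the distribution functions.
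\end{proof}

\section{Infinite point sources}

From now on $\frac{2n}{n+1}<p<2$. We show that unbounded mass forces a singularity of the type \eqref{e.source}.

\begin{example}\label{x.source}
The zero extension of $U$ is lower semicontinuous and finite for $x\ne0$, being the increasing limit of the functions in Example \ref{x.barenblatt}.
If a solution $h$ satisfies $h\le U$ on the parabolic boundary of a box, then by compactness $h-\eps\le\B_c$ there for small $c$.
Hence $h-\eps\le\B_c\le U$ in the box, and $U$ is $p$-supercaloric in $\R^{n+1}$.
Since $U^{q_*}$ is a multiple of $t^{n/p}|x|^{-n}$ for $t>0$, we have $U\notin L^{q_*}_{\loc}$.
On the other hand, $U\in L^q_{\loc}$ for $0<q<q_*$.
\end{example}

The next lemma turns mass into a pointwise lower bound.

\begin{lem}\label{l.lower}
There is $\delta=\delta(n,p)\in(0,\frac14)$ with the following property.
Let $0<b\le\delta$, and let $u$ be $p$-supercaloric in a neighbourhood of $\overline{Q_1}\times[0,b]$ and nonnegative on this set.
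If $\int_{Q_\delta}u(x,0)\d x>1$, then
\[
u(x,t)\ge\tfrac14t^{\frac1{2-p}}\qquad\text{for all }x\in\overline{Q_\delta},\ 0<t<b.
\]
\end{lem}

\begin{proof}
The number $\delta<\frac14$ will be fixed in Step 2.
By lower semicontinuity, there is a continuous function $f$ with compact support in $Q_\delta$ such that $0\le f\le u(\cdot,0)$ and $\int f\d x=1$.
Let $h\ge0$ be the solution in $Q_1\times(0,1)$ with initial values $f$ and zero lateral values.
Then $h\le u$ in $Q_1\times(0,b)$, so it is enough to prove the lower bound for $h$.

\emph{Step 1: uniform integrability.}
Let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,\eps]$ and $g=1$ on $[2\eps,\infty)$, and let $G(s)=\int_0^sg$.
The set $\{h\ge\eps\}$ stays away from the lateral boundary, so in \eqref{e.chain} we may take a nonnegative $\zeta$ that equals $1$ near it.
This shows that $\int_{Q_1}G(h(x,t))\d x$ is nonincreasing in $t$.
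Letting $\eps\to0$, we get $\int_{Q_1}h(x,t)\d x\le1$ for all $t$.

Theorem \ref{t.integrability} therefore applies to $1+h$, with $M=1+2^n$ and $K=\overline{Q_{1/2}}$.
Since $q_0>1$ and $q_1>p-1$, H\"older's inequality gives
\begin{equation}\label{e.uniform}
\iint_E\left(h+|\nabla h|^{p-1}\right)\d x\d t\le C|E|^\beta
\qquad\text{for all measurable }E\subset Q_{1/2}\times(0,1).
\end{equation}
Here $C$ and $\beta>0$ depend only on $n$ and $p$, and not on $f$ or $\delta$.

\emph{Step 2: a point away from the source.}
Fix $\zeta\in C_0^\infty(Q_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{1/4}$.
By \eqref{e.chain} with $g=1$ and $t'\to0$, and by \eqref{e.uniform}, there is $\tau=\tau(n,p)\in(0,1)$ such that
\[
\int_{Q_{1/2}}h(x,t)\d x\ge1-C\|\nabla\zeta\|_\infty t^\beta\ge\tfrac12\qquad\text{for }0<t<\tau.
\]
Thus the integral of $h$ over $Q_{1/2}\times(0,\tau)$, a set of measure $\tau$, is at least $\frac\tau2$. The subset
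\[
E=\left\{(y,s)\in Q_{1/2}\times(0,\tau):s\le\delta\ \text{ or }\ \min_i|y_i|\le3\delta\right\}
\]
has measure at most $(6n+1)\delta$.
Using \eqref{e.uniform}, we fix $\delta=\delta(n,p)$ so small that $\iint_Eh\d x\d t\le\frac\tau4$.
The integral over the remaining part is then at least $\frac\tau4$.
Hence there is a point $(y,s)\in Q_{1/2}\times(0,\tau)$ with
\begin{equation}\label{e.point}
h(y,s)\ge\tfrac14,\qquad s>\delta,\qquad|y_i|>3\delta\quad\text{for all }i.
\end{equation}

\emph{Step 3: scaling.}
For $\theta>1$, the function $\theta^{-1/(2-p)}h(x,\theta t)$ is a solution in $Q_1\times(0,1/\theta)$ by \eqref{e.scaling}.
Its lateral values vanish and its initial values are at most $f$, so it lies below $h$.
Given $0<t\le\delta$, we take $\theta=s/t$ and obtain from \eqref{e.point} that
\begin{equation}\label{e.time}
h(y,t)\ge\left(\tfrac ts\right)^{\frac1{2-p}}h(y,s)\ge\tfrac14t^{\frac1{2-p}}.
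\end{equation}

\emph{Step 4: reflection.}
Let $\delta\le\ell<1$ and $D=\{z\in Q_1:z_i>\ell\}$.
The reflection $z\mapsto z^*$ in the hyperplane $\{z_i=\ell\}$ maps $D$ into $Q_1$.
At each point of the parabolic boundary of $D\times(0,1)$, either $z=z^*$ or $h(z,t)=0$.
By comparison, $h(z,t)\le h(z^*,t)$ in $D\times(0,1)$.
The same holds for $-1<\ell\le-\delta$ and $D=\{z\in Q_1:z_i<\ell\}$.

Let $x\in\overline{Q_\delta}$.
By \eqref{e.point}, the midpoint $\ell=\frac12(x_i+y_i)$ has the sign of $y_i$ and satisfies $\delta<|\ell|<|y_i|$.
So changing the $i$th coordinate of a point of $Q_1$ from $y_i$ to $x_i$ does not decrease $h(\cdot,t)$.
Doing this for $i=1,\dots,n$ gives $h(x,t)\ge h(y,t)$, and \eqref{e.time} completes the proof.
\end{proof}

We can now characterize both classes.
Conditions (i)--(v) below describe the Barenblatt class, and their negations describe the complementary class.
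Lower limits are taken over $x\ne x_0$.

\begin{theo}\label{t.main}
Let $\frac{2n}{n+1}<p<2$ and let $u$ be $p$-supercaloric in $\Omega_T$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\sup_{t\in I}\int_K|u(x,t)|\d x<\infty$ for all compact sets $K\subset\Omega$ and $I\subset(0,T)$.
\item[(i$'$)] The same holds with the essential supremum in place of the supremum.
\item[(ii)] There is $\alpha\in(q_*,1)$ such that $\esssup_{t\in I}\int_K|u(x,t)|^\alpha\d x<\infty$ for all such $K$ and $I$.
\item[(iii)] $u\in L^q_{\loc}(\Omega_T)$ for some $q>q_*$.
\item[(iv)] $u\in L^{q_*}_{\loc}(\Omega_T)$.
\item[(v)] There is no point $(x_0,t_0)\in\Omega_T$ such that
\begin{equation}\label{e.singular}
\liminf_{\substack{(x,t)\to(x_0,s)\\ t>s}}u(x,t)|x-x_0|^{\frac p{2-p}}>0\qquad\text{for every }s\in(t_0,T).
\end{equation}
\end{itemize}
If they hold, then $u$ is locally in weak $L^{q_0}$ and $\nabla u$ is locally in weak $L^{q_1}$. In particular,
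\[
u\in L^q_{\loc}(\Omega_T)\ \text{ for }0<q<p-1+\tfrac pn,\qquad
\nabla u\in L^q_{\loc}(\Omega_T)\ \text{ for }0<q<p-1+\tfrac1{n+1}.
\]
\end{theo}

\begin{proof}
Assume (i).
In any box compactly contained in $\Omega_T$, Theorem \ref{t.integrability} applies to $u$ plus a constant.
This gives the final assertions.

(i) $\Rightarrow$ (i$'$) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv):
These follow from H\"older's inequality and Fubini's theorem, since $q_*<1$.

(iv) $\Rightarrow$ (v):
Suppose that \eqref{e.singular} holds, and fix $s\in(t_0,T)$.
Then there are $\eps,\rho>0$ such that $|u(x,t)|^{q_*}\ge\eps|x-x_0|^{-n}$ for $0<|x-x_0|<\rho$ and $s<t<s+\rho$.
This contradicts (iv).

(v) $\Rightarrow$ (i):
Suppose that (i) fails.
Then there are a compact set $K\subset\Omega$ and times $t_j\to t_0\in(0,T)$ with $\int_K|u(x,t_j)|\d x\to\infty$.
There is a point $x_0\in K$ such that
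\begin{equation}\label{e.mass}
\limsup_{j\to\infty}\int_{Q_\rho(x_0)}|u(x,t_j)|\d x=\infty\qquad\text{whenever }Q_\rho(x_0)\subset\Omega,
\end{equation}
for otherwise finitely many cubes with finite upper limit would cover $K$.

Let $0<a<t_0<b<T$.
Choose $R,m>0$ such that $\overline{Q_R(x_0)}\subset\Omega$ and $u+m\ge0$ on $\overline{Q_R(x_0)}\times[a,b]$.
Fix $0<r\le R$ and put $\theta=T/\delta$, with $\delta$ from Lemma \ref{l.lower}.
For large $j$, the function
\[
v_j(y,\sigma)=\left(\frac{r^p}\theta\right)^{\frac1{2-p}}\big(u(x_0+ry,t_j+\theta\sigma)+m\big)
\]
is $p$-supercaloric near $\overline{Q_1}\times[0,b_j]$ and nonnegative on this set, where $b_j=(b-t_j)/\theta\le\delta$.
By \eqref{e.mass}, we have $\int_{Q_\delta}v_j(y,0)\d y>1$ for infinitely many $j$.
For these $j$, Lemma \ref{l.lower} gives
\[
u(x,t)+m\ge\frac14\left(\frac{t-t_j}{r^p}\right)^{\frac1{2-p}}
\qquad\text{for }x\in\overline{Q_{\delta r}(x_0)},\ t_j<t<b.
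\]
Let $j\to\infty$ and then choose $r=|x-x_0|/\delta$. We arrive at
\[
u(x,t)+m\ge\frac14\left(\frac{\delta^p(t-t_0)}{|x-x_0|^p}\right)^{\frac1{2-p}}
\qquad\text{for }0<|x-x_0|\le\delta R,\ t_0<t<b.
\]
Since $b\in(t_0,T)$ was arbitrary, the lower limit in \eqref{e.singular} is at least $\frac14(\delta^p(s-t_0))^{1/(2-p)}$ for every $s\in(t_0,T)$.
Thus (v) fails.
\end{proof}

After a translation, Examples \ref{x.barenblatt} and \ref{x.source} show that both classes occur and that the exponents $q_0$, $q_1$ and $q_*$ are sharp.

\end{document}
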